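# Non-vanishing of Rankin–Selberg L-functions in the weight aspect: longer mollifiers and shorter intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a holomorphic Hecke cusp form $g$ of level one. We prove that $L(1/2,f\otimes g)\neq0$ for a proportion at least $61/125-o(1)$ of the level one Hecke cusp forms $f$ of weight in $(K,2K]$. This raises the known proportion from $33.15\%$ to $48.8\%$. We improve the known proportion in weight intervals of length $K^\delta$ for every $\delta>1/3$, and we obtain a positive proportion in almost all such intervals for every $\delta>1/5$. Two weighted density theorems for exceptional Maass forms remove all loss from the possible failure of Selberg's eigenvalue conjecture.

## 1. Introduction

Let $H_k$ be the set of normalized Hecke cusp forms of level one and even weight $k$. Write
$$\sum_f^h\alpha_f=\frac{2\pi^2}{k-1}\sum_{f\in H_k}\frac{\alpha_f}{L(1,\mathrm{sym}^2f)}.$$
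Fix $g\in H_\ell$ (so $\ell\ge12$), with normalized Hecke eigenvalues $\lambda(n)$. Fix a non-zero $h\ge0$ in $C_c^\infty(0,\infty)$, and put $h_x(k)=h((k-1-x)/L)$. Let $I_f=1$ if $L(1/2,f\otimes g)\ne0$, and $I_f=0$ otherwise. The harmonic and natural proportions of non-vanishing are
$$p^{\rm har}(x,L)=\frac{\sum_kh_x(k)\sum^h_fI_f}{\sum_kh_x(k)\sum^h_f1},\qquad p^{\rm nat}(x,L)=\frac{\sum_{x<k\le x+L}\sum_{f\in H_k}I_f}{\sum_{x<k\le x+L}\#H_k}.$$

### Previous results

Kowalski, Michel and VanderKam [KMV] obtained a positive proportion of non-vanishing in the level aspect. In the weight aspect, Lau, Liu and Ye [LLY], following Sarnak [S], proved an essentially sharp second moment bound for $L\ge K^{1/3+\varepsilon}$.

The best known non-vanishing result in the weight aspect is due to H. Wang and X. Wang [WW]. For $1/3<\delta\le1$ and $K^\delta\le L\le K$, they show that both proportions at $x=K$ are at least
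$$1-(1+\mathfrak a)^{-3}-o(1),\qquad \mathfrak a=\min\Big\{\frac{3\delta-1}{12},\frac{25}{174}\Big\}.$$
In [WW, §6] they raise the problem of reaching length $K^{1/3}$, at least for almost all centres.

### New results

We replace $\mathfrak a$ by $(3\delta-1)/8$ for all centres, and by $(5\delta-1)/16$ for almost all centres. Both results are unconditional.

**Theorem 1.** *Fix $1/3<\delta\le1$ and $p<1-\big(\frac{8}{7+3\delta}\big)^3$. If $K$ is large and $K^\delta\le L\le K$, then $p^{\rm har}(K,L)\ge p$ and $p^{\rm nat}(K,L)\ge p$.*

**Theorem 2.** *Fix $1/5<\delta\le1$ and $p<1-\big(\frac{16}{11+5\delta}\big)^3$. There is $\eta>0$ such that, for $K^\delta\le L\le K$, we have $p^{\rm har}(x,L)\ge p$ and $p^{\rm nat}(x,L)\ge p$ for all $x\in[K,2K]$ outside a set of measure $O(K^{1-\eta})$.*

| $\delta$ | [WW] | Theorem 1 | Theorem 2 (almost all centres) |
|---|---|---|---|
| $1$ | 0.3315… | 0.488 | 0.488 |
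| $2/3$ | 0.2134… | 0.2976… | 0.3352… |
| $2/5$ | 0.0483… | 0.0714… | 0.1662… |
| $1/3$ | none | none | 0.1152… |
| $1/4$ | none | none | 0.0454… |

### Method

We take the main terms of the mollified moments from [WW] and give a new treatment of the error term. For the twist $\lambda_f(r)$, this error is a sum over the spectra of levels dividing $r$. Each term is essentially a triple product period times the square of an $L$-value.

In §3 we bound the periods with sharp dependence on the level, over both long and short spectral intervals. This handles the tempered spectrum.

Treating the exceptional spectrum with the Kim–Sarnak bound would cap the exponent at $25/128$. To reach $1/4$, we prove in §4 two density theorems on average over the level. One is weighted by periods and the other by fourth powers of $L$-values.

**Notation.** We write $\langle y\rangle=1+|y|$, and $\tau$ is the divisor function. The constant $\varepsilon$ is arbitrarily small and $A$ is arbitrarily large. Both may change between occurrences, as may the positive constants $c,C$. Implied constants may depend on $g,h,\varepsilon,A$.

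## 2. Reduction to the twisted second moment

Put
$$\Gamma_k(z)=(2\pi)^{-2z}\frac{\Gamma(\frac{k+\ell-1}2+z)\Gamma(\frac{k-\ell+1}2+z)}{\Gamma(\frac{k+\ell-1}2)\Gamma(\frac{k-\ell+1}2)},\qquad\alpha_k=\Gamma_k'(0).$$
The approximate functional equation reads
$$L(\tfrac12,f\otimes g)=2\sum_n\frac{\lambda_f(n)\lambda(n)}{\sqrt n}V_k(n),\qquad V_k(y)=\frac1{2\pi i}\int_{(3)}\zeta(1+2z)\Gamma_k(z)e^{z^2}y^{-z}\frac{dz}z.\tag{2.1}$$
With $\gamma$ denoting Euler's constant, define
$$\mathcal D_k(r)=\frac2{\sqrt r}\sum_{d\mid r}\sum_{n}\frac{\lambda(nd)\lambda(nr/d)}nV_k(nd)\Big(\alpha_k+2\gamma-\log\frac{nr}d\Big),$$
$$\mathcal E_x(r)=\sum_kh_x(k)\Big(\sum_f^hL(\tfrac12,f\otimes g)^2\lambda_f(r)-\mathcal D_k(r)\Big).$$

**Theorem 3.** *Let $K^{1/5}\le L\le K$, $T=K/L$ and $1\le R\le K$. For every $x\in[K,2K]$,*
$$\sum_{r\le R}\frac{|\mathcal E_x(r)|}{\sqrt r}\ll LK^\varepsilon\Big(\frac{RT^{3/2}}K+\Big(\frac RK\Big)^{1/2}\Big).\tag{2.2}$$
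*Moreover,*
$$\frac1K\int_K^{2K}\sum_{r\le R}\frac{|\mathcal E_x(r)|}{\sqrt r}\,dx\ll LK^\varepsilon\Big(\frac{RT^{5/4}}K+\Big(\frac RK\Big)^{1/2}\Big).\tag{2.3}$$

We quote three facts from [WW]. Fix $0<a<\min(\delta,1/4)$. Let $K^\delta\le L\le K$, $x\in[K,2K]$ and $X=x^{2a}$. There are a real mollifier
$$M(f)=\sum_{n\le X}\frac{y_n\lambda_f(n)}{\sqrt n},\qquad y_n\ll K^\varepsilon,$$
and constants $\mu_1,\mu_2>0$ with $\mu_1^2/\mu_2=1-(1+a)^{-3}$ ([WW, §§5.1, 5.5]), such that the following hold for each fixed $r_0\ge1$.

**(W1)** [WW, Theorem 3.1 and §5.3]
$$\sum_kh_x(k)\sum_f^h\lambda_f(r_0)L(\tfrac12,f\otimes g)M(f)=(\mathbf 1_{r_0=1}\,\mu_1+o(1))\sum_kh_x(k).$$

**(W2)** [WW, §§4.1.5, 5.4] Uniformly for $k\asymp K$,
$$\sum_{m,n\le X}\frac{y_my_n}{\sqrt{mn}}\sum_{d\mid(m,n)}\ \sum_{e\mid(mn/d^2,r_0)}\mathcal D_k\Big(\frac{mnr_0}{d^2e^2}\Big)=\mathbf 1_{r_0=1}\,\mu_2+o(1).$$

**(W3)** [WW, Lemma 5.1] Let $\mathcal Q_Y(f)=\zeta(2)\sum_n\lambda_f(n^2)/n$, summed over the divisors $n$ of $\mathrm{lcm}(1,\dots,Y)$. Then $\mathcal Q_Y(f)\ge0$ and
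$$\limsup_{k\to\infty}\sum^h_f|L(1,\mathrm{sym}^2f)-\mathcal Q_Y(f)|^2\ll 1/Y.$$

Our $\mathcal D_k$ is the quantity $\mathcal D_k+\mathcal Z_k$ of [WW]. The proofs of (W1) and (W2) there use only $a<\delta$ and $4a<1$. The conditions $\delta>1/3$ and $a<\mathfrak a$ enter [WW, §5] only when the errors $\mathcal E_x(r)$ are summed. Theorem 3 replaces that step.

**Proof of Theorems 1 and 2, given Theorem 3.** By the Hecke relations and (W2),
$$\begin{aligned}\sum_kh_x(k)\sum_f^h\lambda_f(r_0)L(\tfrac12,f\otimes g)^2M(f)^2={}&(\mathbf 1_{r_0=1}\,\mu_2+o(1))\sum_kh_x(k)\\&+O\Big(K^\varepsilon\sum_{r\le r_0X^2}\frac{|\mathcal E_x(r)|}{\sqrt r}\Big).\end{aligned}$$
Here $r_0X^2\ll K^{4a}$ and $T\le K^{1-\delta}$. If $a<(3\delta-1)/8$, the last term is $o(L)$ by (2.2). If $a<(5\delta-1)/16$, then (2.3) and Markov's inequality show that it is $o(L)$ outside a set of $x$ of measure $O(K^{1-\eta})$. Cauchy's inequality and (W1) now give $p^{\rm har}\ge\mu_1^2/\mu_2-o(1)$.

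For the natural proportion we follow [WW, §5.5]. Cauchy's inequality with the extra weight $\mathcal Q_Y(f)$ gives
$$\sum_kh_x(k)\sum^h_f\mathcal Q_Y(f)\big(I_f-\mu_1^2/\mu_2\big)\ge-o(L).$$
By (W3), replacing $\mathcal Q_Y(f)$ by $L(1,\mathrm{sym}^2f)$ costs $O(LY^{-1/2})$. Apply the result to the weights $h(v)$ and $vh(v)$, multiply by $x$ and $L$ respectively, and add. This cancels the factor $1/(k-1)$ in the harmonic weight.

Finally take $a$ close to its upper limit, $h$ close to $\mathbf 1_{[0,1]}$, and $Y$ large. For a given $p$, only finitely many $h$ and $r_0$ are used. ∎

## 3. Triple product periods

Let $\int_{(q)}\cdots du$ denote the spectral decomposition of $L^2(\Gamma_0(q)\backslash\mathbb H)$ with respect to hyperbolic area. It runs over the normalized constant, an orthonormal basis of Maass cusp forms, and the Eisenstein series.

The eigenvalue of $u$ is $1/4+t_u^2$, where either $t_u\ge0$ or $t_u=i\beta_u$ with $\beta_u>0$. The constant has $\beta_u=1/2$. The other $u$ with $\beta_u>0$ are the *exceptional* cusp forms, and they have $\beta_u\le1/4$ by Selberg's theorem.

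Write the $n$-th Fourier term of $u$ at $\mathbf z\in\mathbb H$ as $\rho_u(n)\sqrt yK_{it_u}(2\pi|n|y)e(n\Re\mathbf z)$, where $y=\Im\mathbf z$ and $n\neq0$. The spectral large sieve [DI, Theorem 2] states that, for $H,Y\ge1$,
$$\int_{(q),\,|t_u|\le Y}\Big|\sum_{H\le n<2H}a_n\rho_u(\pm n)\Big|^2e^{-\pi|t_u|}du\ll\Big(Y^2+\frac{H^{1+\varepsilon}}q\Big)\sum|a_n|^2.\tag{3.1}$$

Put
$$U_q(\mathbf z)=q^{(\ell-1)/2}y^\ell g(q\mathbf z)\overline{g(\mathbf z)},\qquad c_q(u)=\langle U_q,u\rangle.$$
Since $y^{\ell/2}g$ is bounded, $\|U_q\|^2\ll q^\varepsilon$.

At level one we use a Hecke basis, with normalized eigenvalues $\lambda_u(q)$. Define $\lambda_u^*$ by $\lambda_u(q)=\sum_{d^2\mid q}d^{-1}\lambda_u^*(q/d^2)$. Trivially $\lambda_u(q),\lambda_u^*(q)\ll q^{1/2+\varepsilon}$. Finally let
$$P_t(y)={}_2F_1(\tfrac12+it,\tfrac12-it;1;y).$$

The next lemma is a Hecke-twisted form of the crossing equation of Kravchuk, Mazáč and Pal [KMP]. The underlying idea goes back to Bernstein and Reznikov; see also [Z].

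**Lemma 3.1.** *For $0\le y<1$,*
$$(1-y)^\ell\int_{(q)}|c_q(u)|^2P_{t_u}(y)\,du=\int_{(1)}|c_1(u)|^2\frac{\lambda_u^*(q)}{\sqrt q}P_{t_u}\Big(\frac y{y-1}\Big)du,\tag{3.2}$$
$$\int_{(q)}|c_q(u)|^2P_{t_u}\Big(\frac y{y-1}\Big)du=(1-y)^\ell\int_{(1)}|c_1(u)|^2\frac{\lambda_u^*(q)}{\sqrt q}P_{t_u}(y)\,du.\tag{3.3}$$

*Proof.* Let $\mathbf g$ be the lift of $g$ to $\mathrm{SL}_2(\mathbb R)$. Let $\mathbf g_q(\cdot)=\mathbf g(\mathsf d_q\,\cdot)$, where $\mathsf d_q=\mathrm{diag}(q^{1/2},q^{-1/2})$. Then $\mathbf g_q\bar{\mathbf g}=\sqrt q\,U_q$.

Let $\mathsf a$ be right translation by $\mathrm{diag}(e^{v/2},e^{-v/2})$, where $\tanh(v/2)=\sqrt y$. The matrix coefficient of $\mathsf a$ on a spherical unit vector of parameter $t$ is $P_t(y/(y-1))$.

Let $\mathsf R$ be the raising operator, given in weight $j$ by $2i\,\Im(\mathbf z)\partial_{\mathbf z}+j/2$. Taylor expansion of a holomorphic form in the disc model gives the uniformly convergent series
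$$\mathsf a\mathbf g_q=(1-y)^{\ell/2}\sum_{n\ge0}\frac{y^{n/2}}{n!}\mathsf R^n\mathbf g_q.$$
Since $\mathsf R$ is a derivation and $\mathsf R\bar{\mathbf g}=0$,
$$(\mathsf a\mathbf g_q)\bar{\mathbf g}=\sqrt q\,(1-y)^{\ell/2}\sum_{n\ge0}\frac{y^{n/2}}{n!}\mathsf R^nU_q.\tag{3.4}$$
The terms have distinct weights, so they are orthogonal. On weight zero vectors of parameter $t$, the operator $\mathsf R^n$ multiplies inner products by $(\frac12+it)_n(\frac12-it)_n$. Hence $\|(\mathsf a\mathbf g_q)\bar{\mathbf g}\|^2$ is $q$ times the left side of (3.2).

The Hecke operator
$$\mathsf T_qF=\sum_{\gamma\in\Gamma_0(q)\backslash\mathrm{SL}_2(\mathbb Z)}F(\mathsf d_q\gamma\,\cdot)$$
commutes with $\mathsf a$ and $\mathsf R$, and has eigenvalues $\sqrt q\,\lambda_u^*(q)$. Folding down to level one gives
$$\|(\mathsf a\mathbf g_q)\bar{\mathbf g}\|^2=\langle\mathsf a|\mathbf g_q|^2,|\mathbf g|^2\rangle=\langle\mathsf a\mathsf T_qU_1,U_1\rangle.$$
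This proves (3.2).

Next put $F=(\mathsf a\mathbf g)\bar{\mathbf g}$. Regrouping the four factors gives
$$q\langle\mathsf aU_q,U_q\rangle=\langle F(\mathsf d_q\,\cdot),F\rangle=\langle\mathsf T_qF,F\rangle,$$
where the last inner product is at level one. Now (3.4) with $q=1$ gives (3.3). ∎

At fixed level, (3.5) below is due to Good, and bounds stronger than (3.6) are known; see [A+] and the references there. Reznikov [R] proved a level-uniform analogue of (3.5) for Maass forms.

**Lemma 3.2.** *For $q,Y\ge1$ we have, integrating over real $t_u$,*
$$\int_{(q),\,t_u\le Y}|c_q(u)|^2e^{\pi t_u}du\ll q^\varepsilon Y^{2\ell},\tag{3.5}$$
$$\int_{(q),\,|t_u-Y|\le\sqrt Y}|c_q(u)|^2e^{\pi t_u}du\ll q^\varepsilon Y^{2\ell-1/2}.\tag{3.6}$$

*Proof.* We may assume that $Y$ is large. The right side of (3.2) is $O(q^\varepsilon)$, and the Taylor coefficients of every $P_{t_u}$ are non-negative. For $0\le t\le Y$ and $Y^2\le n\le2Y^2$, the $n$-th coefficient of $P_t$ is
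$$\frac{\cosh\pi t}{\pi}\,\frac{|\Gamma(n+\frac12+it)|^2}{n!^2}\gg\frac{e^{\pi t}}n.$$
Thus $P_t(1-Y^{-2})\gg e^{\pi t}$, and (3.5) follows.

For (3.6), put
$$\mathsf F(\phi)=\int_{(q)}|c_q(u)|^2P_{t_u}(\sin^2\tfrac\phi2)\,du,\qquad\mathsf G(\psi)=\int_{(q)}|c_q(u)|^2\frac{\sinh t_u\psi}{t_u}\,du.$$
Mehler's formula is
$$P_t(\sin^2\tfrac\phi2)=\frac2\pi\int_0^\phi\frac{\cosh t\psi\,d\psi}{\sqrt{2(\cos\psi-\cos\phi)}}.$$
Together with (3.5), it shows that $\mathsf F$ and $\mathsf G$ are holomorphic in $|\Re(\cdot)|<\pi$. Abel inversion gives
$$\mathsf G(\psi)=\int_0^\psi\frac{\mathsf F(\phi)\sin\phi\,d\phi}{\sqrt{2(\cos\phi-\cos\psi)}}.\tag{3.7}$$

Let $\Re\omega>0$, $|\omega|\le1$ and $\vartheta=\tan(\omega/4)$. The connection formula for Legendre functions is
$$P_t(-\cot^2\tfrac\omega2)=\sum_\pm\frac{\Gamma(\pm it)}{\sqrt\pi\,\Gamma(\frac12\pm it)}\,\vartheta^{1\mp2it}\,{}_2F_1(\tfrac12,\tfrac12\mp it;1\mp it;\vartheta^4).\tag{3.8}$$
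For real $t$, the last series has coefficients of modulus at most one. Also $|\arg\vartheta|\le\pi/2-c\,\Re\omega/|\omega|$. So for $t\ge1$ the function (3.8) is
$$\ll|\omega|\,t^{-1/2}\exp\big(\pi t-ct\,\Re\omega/|\omega|\big).$$
For $0\le t\le1$ it is $O(1)$, by the maximum principle on $|\Re t|\le1$, $|\Im t|\le1/4$. For $t=i/2$ it equals $1$.

Continuing (3.2) to $y=\cos^2(\omega/2)$ and using (3.5) at level one, we obtain
$$\mathsf F(\pi-\omega)\ll q^\varepsilon\big(|\omega|^{-2\ell}+|\omega|^{1/2}(\Re\omega)^{1/2-2\ell}\big).\tag{3.9}$$

Take $\psi=\pi-\omega_0$ in (3.7), where $\omega_0=1/Y+i\nu$ and $|\nu|\le Y^{-1/2}$. Integrate along $\phi=\pi-\omega$, with $\omega=\omega_0+\eta(\pi-\omega_0)$ and $0\le\eta\le1$. On the part of this path with $|\omega|\ge1$ we have $|\sin^2(\phi/2)|\le4/5$. So (3.9) holds there too, by (3.2) and positivity of the Taylor coefficients. On the whole path,
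$$|\omega|\asymp|\omega_0|+\eta,\quad\Re\omega\asymp Y^{-1}+\eta,\quad\sin\phi\ll|\omega|,\quad|\cos\phi-\cos\psi|\asymp\eta|\omega|.$$
Therefore $\mathsf G(\pi-\omega_0)\ll q^\varepsilon(|\omega_0|^{1-2\ell}+|\omega_0|Y^{2\ell-1})$.

Discarding terms of total size $O(q^\varepsilon)$, the same bound holds for
$$\int_{(q),\,t_u\ge1}|c_q(u)|^2\,t_u^{-1}e^{(\pi-1/Y)t_u}e^{-i\nu t_u}\,du.$$
Multiply this by $\sqrt Y(1-\sqrt Y|\nu|)e^{i\nu Y}$ and integrate over $|\nu|\le Y^{-1/2}$. The result is $O(q^\varepsilon Y^{2\ell-3/2})$. The Fejér kernel so produced is non-negative, and is $\gg1$ for $|t_u-Y|\le\sqrt Y$. This proves (3.6). ∎

## 4. Two density theorems

Let $\pi$ run over the exceptional Maass newforms with trivial character, and let $N_\pi$ be the conductor.

**Theorem 4.** *For $Q,V\ge1$,*
$$\sum_{q\le Q}\ \sum_{u\text{ of level }q,\ \beta_u>0}Q^{2\beta_u}|c_q(u)|^2\ll Q^{1+\varepsilon},\tag{4.1}$$
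$$\sum_{N_\pi\le Q}\frac{Q^{2\beta_\pi}}{N_\pi}\int_{-V}^V|L(\tfrac12+iy,\pi)|^4dy\ll Q^{1+\varepsilon}V^{C(\varepsilon)}.\tag{4.2}$$

Both bounds follow from a recursion that lowers the level. Recursions of this kind were introduced by Deshouillers and Iwaniec [DI, §8] and developed by Watt [W].

**Lemma 4.1.** *Let $\mathcal N(Q,Z,V)\ge0$, for $Q,Z,V\ge1$, be polynomially bounded and non-decreasing in each variable, with $\mathcal N/Z$ non-increasing in $Z$. Suppose there is $C$ such that, for every small $\varepsilon>0$ and $Z_0(\varepsilon)\le Z\le Q$, with $B=(QV)^\varepsilon$,*
$$\mathcal N(Q,Z,V)\ll(BV)^C\big(Q+\mathcal N(ZV^2B,Z,VB)\big).\tag{4.3}$$
*Then $\mathcal N(Q,Q,V)\ll Q^{1+\varepsilon}V^{C(\varepsilon)}$.*

*Proof.* Call $\kappa>1$ admissible if $\mathcal N(Q,Q,V)\ll Q^\kappa V^{C'}$ for some $C'$. Large $\kappa$ are admissible.

Given an admissible $\kappa$, take $Z=Q^{1/\kappa}$. Then (4.3) gives $\mathcal N(Q,Z,V)\ll Q^{1+\varepsilon}V^{C''}$. Since $\mathcal N(Q,Q,V)\le(Q/Z)\mathcal N(Q,Z,V)$, every number greater than $2-1/\kappa$ is admissible.

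The infimum $\kappa_0$ of the admissible numbers therefore satisfies $\kappa_0\le2-1/\kappa_0$. Hence $\kappa_0=1$. ∎

### Proof of (4.1)

Let
$$\mathcal N(Q,Z)=\sum_{q\le Q}\sum_{\beta_u>0}|c_q(u)|^2Z^{2\beta_u}.$$
It suffices to verify (4.3). Fix a small $\varepsilon>0$. For a function $\varphi$ on $(\varepsilon,1/2]$, put
$$\mathcal X_q[\varphi(\beta)]=\sum_{d^2\mid q}\frac1{d^2}\sum_{\substack{u\text{ of level }q/d^2\\\beta_u>\varepsilon}}|c_{q/d^2}(u)|^2\varphi(\beta_u).$$

On the part $t_u\ge1$ of the level one spectrum, define the measure
$$dm(u)=|c_1(u)|^2e^{\pi t_u}t_u^{1-2\ell}du.$$
By (3.5), the set $t_u\le Y$ has mass $O(Y)$. Since $U_1$ is even, only even $u$ carry mass. For fixed $b>0$ and any $Z>0$, let
$$S_q^b(Z)=\int\frac{\lambda_u(q)}{\sqrt q}\,e^{-b\log^2(t_u/Z)}\,dm(u).$$

*Step 1.* We claim that there is a positive function $\varphi_b\asymp_{b,\varepsilon}1$ such that
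$$S_q^b(Z)=\mathcal X_q[\varphi_b(\beta)Z^{2\beta}]+O\big(q^\varepsilon(1+Z)^{3\varepsilon}\big).\tag{4.4}$$

Let $Z\ge1$. For $\varepsilon\le\beta\le1/4$, formula (3.8) gives
$$ZP_{i\beta}(1-Z^2)=\varphi_0(\beta)Z^{2\beta}+O(1),\qquad\varphi_0(\beta)=\frac{\Gamma(2\beta)}{\Gamma(\frac12+\beta)^2}.$$
This also holds trivially for $\beta=1/2$. For the remaining spectral parameters,
$$|ZP_t(1-Z^2)|\le ZP_{i\varepsilon}(1-Z^2)\ll Z^{2\varepsilon}.$$
Summing (3.3) over the levels $q/d^2$ with weights $d^{-2}$ therefore gives
$$Z^{1-2\ell}\int_{(1)}|c_1(u)|^2\frac{\lambda_u(q)}{\sqrt q}P_{t_u}(1-Z^{-2})\,du=\mathcal X_q[\varphi_0(\beta)Z^{2\beta}]+O(q^\varepsilon Z^{2\varepsilon}).$$

Integrate this against $Z^{-s-1}dZ$ over $Z\ge1$, where $1<\Re s\le2$. By the beta integral and Gauss's summation formula,
$$\int_1^\infty Z^{-2\ell-s}P_t(1-Z^{-2})\,dZ=\frac{\Gamma(\ell+\frac{s-1}2)^2}{2\,\Gamma(\ell+\frac s2+it)\Gamma(\ell+\frac s2-it)}.$$
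For $t\ge1$ and $0\le\Re s\le2$, Stirling's formula shows that the right side equals
$$\frac{\Gamma(\ell+\frac{s-1}2)^2}{4\pi}\,e^{\pi t}t^{1-2\ell-s}\Big(1+O\Big(\frac{e^{C|s|}}t\Big)\Big).$$
(The relative error is $O(\langle s\rangle^2/t)$ for $|s|\le\sqrt t$, and crude bounds suffice otherwise.) Hence
$$\int\frac{\lambda_u(q)}{\sqrt q}\,t_u^{-s}\,dm(u)=\frac{4\pi}{\Gamma(\ell+\frac{s-1}2)^2}\,\mathcal X_q\Big[\frac{\varphi_0(\beta)}{s-2\beta}\Big]+\mathcal R_q(s).$$
The remainder $\mathcal R_q$, which includes the terms with $|t_u|<1$, is holomorphic and $O(q^\varepsilon e^{C|s|})$ in $3\varepsilon\le\Re s\le2$.

Now integrate against $\sqrt{\pi/b}\,e^{s^2/(4b)}Z^s\,ds/(2\pi i)$ on $\Re s=2$, for any $Z>0$. Move the contour to $\Re s=0$ for the first term and to $\Re s=3\varepsilon$ for the second. The residues at $s=2\beta$ give (4.4).

*Step 2.* Let $W(y)=e^{-(\log y)^2/4}$, whose Mellin transform is $2\sqrt\pi e^{w^2}$. For even $u$ with $t_u\ge1$ and $\Re w=-1$, the functional equation gives
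$$L(\tfrac12+w,u)=(t_u/2\pi)^{-2w}\big(1+O(\langle w\rangle^C/t_u)\big)L(\tfrac12-w,u).$$
The last factor is $O(1)$, by the classical bound $\lambda_u(q)\ll q^{1/4+\varepsilon}$. A contour shift gives
$$\sum_q\frac{\lambda_u(q)}{\sqrt q}W\Big(\frac q{Q_1}\Big)=\sum_q\frac{\lambda_u(q)}{\sqrt q}W\Big(\frac{t_u^2}{4\pi^2qQ_1}\Big)+O\Big(\frac{t_u}{Q_1}+Q_1^{1/2}e^{-t_u^2/2}\Big).$$
The last error term accounts for the poles in the Eisenstein case.

Let $1\le Z\le Q_1\le Q$, and put $Q'=Z^2/(4\pi^2Q_1)\le Z$. Integrate against $W(t_u/Z)\,dm(u)$ and complete the square in $\log t_u$. This yields
$$\sum_qW\Big(\frac q{Q_1}\Big)S_q^{1/4}(Z)=\sum_qe^{-\frac1{20}\log^2(q/Q')}\,S_q^{5/4}\big(Z(q/Q')^{2/5}\big)+O(Q_1).$$

Apply (4.4) on both sides. On the right, the terms with $q>ZQ^\varepsilon$ are negligible, and the function $e^{-\frac1{20}\log^2y}(1+y^{2/5})$ is bounded. On the left, all main terms are non-negative. Estimating the forms with $\beta_u\le\varepsilon$ trivially, we obtain
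$$\sum_{Q_1/2<q\le Q_1}\sum_{\beta_u>0}|c_q(u)|^2Z^{2\beta_u}\ll Q^{1+C\varepsilon}+\mathcal N(ZQ^\varepsilon,Z).$$
Summing over dyadic $Q_1$ proves (4.3), and hence (4.1). ∎

### Proof of (4.2)

From now on we use the orthonormal basis of [BM, §5]. Each exceptional $u$ of level $q$ belongs to a newform $\pi$ with $N_\pi\mid q$. It has the parity of $\pi$, and for $n\ge1$,
$$\rho_u(n)=\rho\sum_{e\mid(n,q)}b_e\sqrt e\,\lambda_\pi(n/e),\qquad b_e\ll q^\varepsilon.$$
Here $q^{-1-\varepsilon}\ll|\rho|^2\ll q^{-1+\varepsilon}$ by [I] and [HL]. If $N_\pi=q$, then $\rho_u(n)=\rho\lambda_\pi(n)$.

Put
$$\mathcal L_u(z)=\sum_{n\ge1}\frac{\tau(n)\rho_u(n)}{n^{1/2+z}}.$$
The local identity
$$\sum_{j\ge0}\frac{\tau(p^{j+v})\lambda_\pi(p^j)}{p^{js}}=L_p(s,\pi)^2\Big(1-\mathbf 1_{p\nmid N_\pi}\,p^{-2s}+vL_p(s,\pi)^{-1}\Big)$$
writes $\mathcal L_u(z)$ as $\rho L(\frac12+z,\pi)^2/\zeta(1+2z)$ times a factor that is holomorphic and $O(q^\varepsilon)$ in $\Re z\ge0$. So $\mathcal L_u$ is holomorphic there, and
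$$\mathcal L_u(z)\ll q^{-1/2+\varepsilon}\log(2+|z|)\,|L(\tfrac12+z,\pi)|^2.\tag{4.5}$$

We need [DI, Lemma 8.1] with a rapidly decreasing kernel, so we include the proof.

**Lemma 4.2.** *Let $a_n$ be supported on $n\asymp M$, and let $Z$ be large. Put*
$$E_q(y)=\sum_{u\text{ exceptional of level }q}Z^{2\beta_u}\Big|\sum_na_nn^{iy}\rho_u(n)\Big|^2.$$
*For $Q\ge1$ there is $Q^*\asymp MZ/Q$ such that*
$$\sum_{Q/2<q\le Q}E_q(0)\ll(QMZ)^\varepsilon\Big((Q+Q^*+M)\sum|a_n|^2+\int_{\mathbb R}\sum_{c\le Q^*}E_c(y)\frac{dy}{\langle y\rangle^A}\Big).$$

*Proof.* Take a smooth $\varphi\ge0$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. Consider the sum of Kloosterman sums
$$\Sigma=\sum_{q,c}\varphi\Big(\frac qQ\Big)\sum_{m,n}\bar a_ma_n\frac{S(m,n;qc)}{qc}\,\varphi(Zv),\qquad v=\frac{4\pi\sqrt{mn}}{qc}.$$
Only $c\le Q^*$ occur.

We apply Kuznetsov's formula [DI, Theorem 1] with test functions $v^{iy}\varphi(Zv)$. By the Bessel power series and integration by parts, their transforms are $O(\langle y\rangle^3\langle t\rangle^{-3}\log Z)$, where $t$ is a real spectral parameter or a holomorphic weight. At $t=i\beta$ the transform is
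$$\frac{\pi}{2\sin\pi\beta}\int_0^\infty\big(J_{-2\beta}(v)-J_{2\beta}(v)\big)v^{iy}\varphi(Zv)\frac{dv}v.$$
This is $O(Z^{2\beta}\log Z)$. For $y=0$ it is positive and $\gg Z^{2\beta}$.

By (3.1) and its holomorphic analogue [DI, Theorem 2], the non-exceptional spectrum of level $N$ contributes
$$\ll\langle y\rangle^3(\log Z)(1+M^{1+\varepsilon}/N)\sum|a_n|^2.$$
Applying the formula at each level $q$, with $y=0$, thus bounds the left side of the lemma by $O(|\Sigma|)$ plus acceptable terms.

To bound $\Sigma$, write $\varphi(q/Q)$ by Mellin inversion as a rapidly convergent integral of
$$(Q/q)^{iy}=\big(cQv/(4\pi\sqrt{mn})\big)^{iy}.$$
Now apply the formula at each level $c$, followed by Cauchy's inequality. This gives the right side of the lemma. ∎

Let
$$\mathcal N(Q,Z,V)=\sum_{N_\pi\le Q}\frac{Z^{2\beta_\pi}}{N_\pi}\int_{-V}^V|L(\tfrac12+iy,\pi)|^4dy.$$
This is polynomially bounded, by (3.1) and the convexity bound. Let $Z\le Q_1\le Q$ and $B=(QV)^\varepsilon$, and consider $Q_1/2<N_\pi\le Q_1$.

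Apply the approximate functional equation [IK, Theorem 5.3], with test function $e^{w^2}$, to
$$L(s,\pi)^2=\prod_{p\nmid N_\pi}(1-p^{-2s})^{-1}\sum_n\frac{\tau(n)\lambda_\pi(n)}{n^s}.$$
Split the $n$-sum smoothly into dyadic ranges $n\asymp M$, and discard those with $M>Q_1V^2B$. Write the weights as Mellin integrals on $\Re w=\varepsilon$. For $|y|\le V$ this gives
$$L(\tfrac12+iy,\pi)^2\ll B^C\sum_M\int_{|v|\le2VB}\Big|\sum_n\frac{\tau(n)\lambda_\pi(n)}{n^{1/2+iv}}\varphi_1\Big(\frac nM\Big)\Big|\,dv+(QV)^{-A},$$
with a fixed $\varphi_1\in C_c^\infty(0,\infty)$.

Square this, and view $\pi$ as a basis element of level $N_\pi$. Apply Lemma 4.2 with $Q_1$ in place of $Q$ and $a_n=\tau(n)n^{-1/2-iv}\varphi_1(n/M)$. Here $Q^*\ll ZV^2B$.

On the right side of that lemma, Mellin inversion gives
$$\Big|\sum_na_nn^{iy}\rho_u(n)\Big|^2\ll\int_{\mathbb R}|\mathcal L_u(i(v-y+y'))|^2\langle y'\rangle^{-A}dy'.$$
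Insert (4.5). A given $\pi$ occurs only at levels $c$ divisible by $N_\pi$, and at most $\tau(c)$ times at each. Its total weight is therefore $O(B^C/N_\pi)$. The ranges $|y|>B$ and $|y'|>B$ are negligible.

Summing over dyadic $Q_1$, we obtain
$$\mathcal N(Q,Z,V)\ll(BV)^C\big(Q+\mathcal N(ZV^2B^2,Z,VB^2)\big).$$
This is (4.3) with $2\varepsilon$ in place of $\varepsilon$. So (4.2) follows from Lemma 4.1. ∎

## 5. An exact formula for the error term

Following the strategy of Balkanova and Frolenkov [BF], we use (2.1) for only one of the two $L$-factors. For the other we use an exact first moment formula, of a type going back to [GZ].

Let $\mathsf C$ be the Chebyshev polynomial with $\mathsf C(\cos\theta)=\cos((\ell-1)\theta)$. For $y>0$, $y\ne1$, put
$$\Phi_k(y)=\frac2\pi\int_{\substack{0<\psi<\pi/2\\\cos^2\psi<y}}\cos((k-1)\psi)\,\frac{\mathsf C(y^{-1/2}\cos\psi)}{\sqrt{y-\cos^2\psi}}\,d\psi.\tag{5.1}$$

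**Lemma 5.1.** *For large even $k$ and all $n\ge1$,*
$$\sum_f^hL(\tfrac12,f\otimes g)\lambda_f(n)=\frac{\lambda(n)}{\sqrt n}(\alpha_k+2\gamma-\log n)+\frac{2\pi}{\sqrt n}\sum_{m\ne n}\lambda(m)\tau(|n-m|)\Phi_k\Big(\frac mn\Big).$$

*Proof.* Let $2<\Re z<3$. Apply Petersson's formula to the Dirichlet series of $L(\frac12+z,f\otimes g)$, open the Kloosterman sums, and apply Voronoi summation. Voronoi summation is applied to smooth dyadic pieces; integration by parts shows that the dual sums are absolutely summable over the pieces. Summing the resulting Ramanujan sums over the modulus gives
$$\sum_f^hL(\tfrac12+z,f\otimes g)\lambda_f(n)=\frac{\zeta(1+2z)\lambda(n)}{n^{1/2+z}}+2\pi i^{k+\ell}(4\pi)^{2z}\sum_m\lambda(m)\sigma_{-2z}(|n-m|)I_z(m).$$
Here $\sigma_{-2z}(j)=\sum_{d\mid j}d^{-2z}$, with $\sigma_{-2z}(0)=\zeta(2z)$, and
$$I_z(m)=\int_0^\infty v^{-2z}J_{k-1}(\sqrt n\,v)J_{\ell-1}(\sqrt m\,v)\,dv.$$

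By the Weber–Schafheitlin formula, the terms with $m\ne n$ are holomorphic in $-1/2<\Re z<3$. Moreover $I_z(m)\ll_{k,n}m^{\Re z-k/2}$, locally uniformly in $z$. By the same formula and the functional equation of $\zeta$ (see [WW, §4.1.4]), the term $m=n$ equals
$$\lambda(n)n^{z-1/2}\zeta(1-2z)\Gamma_k(-z)/\Gamma_k(z).$$
Letting $z\to0$ gives the stated main term.

Finally, for even $k$,
$$i^kJ_{k-1}(v)=-\frac2\pi\int_0^{\pi/2}\cos((k-1)\psi)\sin(v\cos\psi)\,d\psi.$$
So both Bessel functions are Fourier sine transforms of integrable functions, whose singularities are distinct when $m\ne n$. Parseval's formula gives $i^{k+\ell}\sqrt n\,I_0(m)=\Phi_k(m/n)$. ∎

For $y<1$ we have trivially $\Phi_k(y)\ll\log(2/(1-y))$.

For $y>1$, symmetry rewrites (5.1) as $\frac1{2\pi}\int_{-\pi}^\pi$, with $e^{i(k-1)\psi}$ in place of $\cos((k-1)\psi)$. Move the contour to $\Im\psi=\alpha>0$, where $\sinh^2\alpha=(y-1)/2$. On that line $\Re(y-\cos^2\psi)\ge(y-1)/2+\sin^2(\Re\psi)$. Hence
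$$\big((y-1)\partial_y\big)^j\Phi_k(y)\ll_je^{-(k-1)\alpha}\log\Big(2+\frac1{y-1}\Big)\qquad(y>1).\tag{5.2}$$

Now combine (2.1), Lemma 5.1 and the Hecke relations. Using $\lambda(nd)=\sum_{e\mid(n,d)}\mu(e)\lambda(n/e)\lambda(d/e)$, we get
$$\frac{\mathcal E_x(r)}{\sqrt r}=4\pi\sum_{d\mid r}\sum_{e\mid d}\frac{\mu(e)\lambda(d/e)}d\,\mathcal S\Big(\frac{er}d,\frac r{d^2}\Big),\tag{5.3}$$
where
$$\mathcal S(q,\varrho)=\frac1{2\pi i}\int_{(3)}\zeta(1+2z)e^{z^2}(\varrho K^2)^z\sum_{\substack{m\ne n\\q\mid n}}\frac{\lambda(n/q)\lambda(m)\tau(|n-m|)}{n^{1+z}}\,\mathcal K\Big(\frac mn\Big)\frac{dz}z,\tag{5.4}$$
$$\mathcal K(y)=\sum_kh_x(k)K^{-2z}\Gamma_k(z)\Phi_k(y).$$
Everything converges absolutely. In (5.3) we always have $\varrho\le q\le r$.

## 6. Proof of Theorem 3

In this section $x\in[K/2,3K]$, $T=K/L\le K^{4/5}$ and $\varrho\le q\le K$. We write $\xi=\Re z$ and assume $\varepsilon\le\xi\le3$. Implied constants may grow polynomially in $|\Im z|$, which is harmless because of the factor $e^{z^2}$. With this convention, Stirling's formula gives $(k\partial_k)^j(K^{-2z}\Gamma_k(z))\ll_j1$ for real $k\asymp K$.

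### 6.1. The kernel

Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. We modify $\mathcal K$ in two ways.

For $y>1$, multiply it by $\chi(y)$.

For $y<1$, the sum $\sum_kh_x(k)K^{-2z}\Gamma_k(z)\cos((k-1)\psi)$ occurs inside the integral (5.1). Replace it by
$$\frac L2\chi(100\psi)\int h(v)K^{-2z}\Gamma_{x+1+Lv}(z)\cos((x+Lv)\psi)\,dv.\tag{6.1}$$
By Poisson summation, the difference is $O(K^{-A})$ on $[0,\pi/2]$.

In view of (5.2), these two changes alter (5.4) by $O(K^{-A})$. From now on $\mathcal K$ denotes the modified kernel. For $0<v<1$ and $\Re w>0$, put
$$F_\pm(v)=\Big(\frac2{1\pm v}\Big)^{1+z}(1-v^2)^{(1-\ell)/2}\,\mathcal K\Big(\frac{1\mp v}{1\pm v}\Big),\qquad\widetilde F_\pm(w)=\int_0^1F_\pm(v)v^{w-1}dv.$$
Both $F_\pm$ vanish for $v\ge1/2$.

**Lemma 6.1.** *Let $w=\sigma+i\nu$, with $\sigma$ in a compact subset of $(0,\infty)$. Then*
$$\widetilde F_-(w)\ll LK^{-2\sigma+\varepsilon}\langle\nu\rangle^{-A},$$
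*and for $j=0,1,2$,*
$$(x\partial_x)^j\big(x^{2w}\widetilde F_+(w)\big)\ll L\langle\nu\rangle^{2\sigma-1+j/2}\langle\nu/T\rangle^{-A}.$$

*Proof.* By (5.2), $(v\partial_v)^jF_-(v)\ll_jLe^{-cK\sqrt v}\log(1/v)$ for all $j$. Integration by parts gives the first bound.

For $F_+$, write $(1-v)/(1+v)=\cos^2\phi$. Then
$$v=\frac{\sin^2\phi}{1+\cos^2\phi}=\phi^2v_1(\phi),$$
where $v_1$ is smooth, even and positive. Only $\phi\le3/100$ matters.

The function (6.1) has the form $\sum_\pm e^{\pm ix\psi}H_\pm(\psi,x)$. Here $H_\pm$ and all its derivatives under $\psi\partial_\psi$ and $x\partial_x$ are $O(L\langle L\psi\rangle^{-A})$. Put $\psi=\phi+\eta$ in (5.1), and use $\cos^2\phi-\cos^2\psi=\sin\eta\,\sin(2\phi+\eta)$. We get
$$\widetilde F_+(w)=\sum_\pm\int_0^\infty e^{\pm ix\phi}\,b_\pm(\phi,x)\,v(\phi)^w\frac{d\phi}\phi,\qquad b_\pm=\int_0^\infty\frac{e^{\pm ix\eta}\,a_\pm(\phi,\eta,x)}{\sqrt{\eta(2\phi+\eta)}}\,d\eta.$$
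The amplitude $a_\pm$ vanishes for $\phi+\eta\ge3/100$. It and all its derivatives under $\phi\partial_\phi$, $\eta\partial_\eta$ and $x\partial_x$ are $O(L\langle L\phi\rangle^{-A})$.

Estimate the range $\eta\le1/K$ trivially, and integrate by parts once on $\eta>1/K$. This gives
$$b_\pm\ll L\,\log\Big(2+\frac1{K\phi}\Big)\langle K\phi\rangle^{-1/2}\langle L\phi\rangle^{-A}.\tag{6.2}$$
The same bound holds for all derivatives under $\phi\partial_\phi$ and $x\partial_x$. Indeed, $x\partial_x$ acts on $e^{\pm ix\eta}$ as $\eta\partial_\eta$, which can be moved to the amplitude.

Split the $\phi$-integral smoothly into dyadic pieces $\phi\asymp\phi_0$. The phase is $\pm x\phi+\nu\log v(\phi)$, and
$$(\log v)'\asymp\phi^{-1},\qquad|(\log v)''|\asymp\phi^{-2}.$$

If $K\phi_0$ and $|\nu|$ are not comparable, repeated integration by parts saves any power of $1+K\phi_0+|\nu|$. These pieces contribute $O(LK^{-2\sigma}\langle\nu\rangle^{-A})$ in total.

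There remain $O(1)$ pieces with $K\phi_0\asymp|\nu|$. By (6.2) and the second derivative test, they contribute
$$\ll LK^{-2\sigma}\langle\nu\rangle^{2\sigma-1}\langle\nu/T\rangle^{-A}.$$
This proves the case $j=0$.

For $j=1,2$, substitute $\phi=y/x$ before differentiating. Then
$$e^{\pm ix\phi}\,x^{2w}v(\phi)^w=e^{\pm iy}\,y^{2w}v_1(y/x)^w.$$
So $(x\partial_x)^j$ produces integrals of the same form, with amplitude larger by a factor $O((1+|w|\phi^2)^j)$. On the non-stationary pieces this factor is absorbed by the saving. On the others, since $T^{5/2}\le K^2$,
$$1+|w|\phi^2\ll1+|\nu|^3/K^2\ll\langle\nu\rangle^{1/2}\langle\nu/T\rangle^{5/2}.$$
This completes the proof. ∎

### 6.2. Spectral expansion

Let $n-m=\pm\Delta$ with $\Delta\ge1$, and put $v=\Delta/(n+m)$. Then
$$n^{-1-z}\mathcal K(m/n)=\Delta^{-1-z}v^{1+z}(1-v^2)^{(\ell-1)/2}F_\pm(v).$$
Taking the Mellin transform of the $\pm\Delta$-th Fourier coefficient of $U_q$ gives the standard expansion ([S], [LLY]; for this normalization see [WW, Lemma 4.8]):
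$$\sum_{\substack{n-m=\pm\Delta\\q\mid n}}\lambda(n/q)\lambda(m)(1-v^2)^{(\ell-1)/2}v^s=\sqrt\Delta\int_{(q)}\mathcal B(s,t_u)\rho_u(\pm\Delta)c_q(u)\,du\qquad(\Re s>1).$$
The constant function does not contribute, and
$$\mathcal B(s,t)=\frac{2^{s+2\ell-4}\pi^{\ell-1/2}}{\Gamma(s+\ell-1)}\,\Gamma\Big(\frac{s-\frac12+it}2\Big)\Gamma\Big(\frac{s-\frac12-it}2\Big).$$
For $s=\sigma+i\nu$ in a fixed strip, away from the poles, and for $t\ge0$, Stirling's formula gives
$$\mathcal B(s,t)\ll\langle\nu\rangle^{3/2-\ell-\sigma}\big(\langle\nu+t\rangle\langle\nu-t\rangle\big)^{\sigma/2-3/4}e^{-\frac\pi2\max(0,\,t-|\nu|)}.\tag{6.3}$$

Define
$$\Psi^\pm(t)=\frac1{2\pi i}\int_{(1+\xi/2)}\widetilde F_\pm(1+z-s)\,\mathcal B(s,t)\,ds.$$
This is holomorphic in $z$. By Mellin inversion, $\mathcal S(q,\varrho)$ equals, up to $O(K^{-A})$,
$$\sum_\pm\frac1{2\pi i}\int_{(3)}\zeta(1+2z)e^{z^2}(\varrho K^2)^z\sum_{\Delta\ge1}\frac{\tau(\Delta)}{\Delta^{1/2+z}}\int_{(q)}\Psi^\pm(t_u)\rho_u(\pm\Delta)c_q(u)\,du\,\frac{dz}z.\tag{6.4}$$
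The interchanges are justified by (3.1), (3.5), (6.3) and Lemma 6.1.

**Lemma 6.2.** *Put $\Lambda=LK^{-1-2\xi}$.*

1. *For $0<\beta\le1/4$, we have $\Psi^\pm(i\beta)\ll\Lambda K^{2\beta+\varepsilon}$.*
2. *For $t\ge0$, we have $\Psi^-(t)\ll\Lambda K^\varepsilon\langle t\rangle^{-A}$. For $0\le t\le1$, we have $\Psi^+(t)\ll\Lambda K^\varepsilon$.*
3. *For $t\ge1$, we have $\Psi^+(t)=\sum_\pm x^{\pm2it}\Theta_\pm(t,x)$, where*
$$(x\partial_x)^j\Theta_\pm\ll\Lambda\,t^{1/2-\ell+2\xi+j/2}\langle t/T\rangle^{-A}\qquad(j=0,1,2).$$

*Proof.* For (1), move the contour to $\Re s=\frac12+\beta+\varepsilon$. There $\mathcal B\ll\langle\nu\rangle^{-\ell}$, and Lemma 6.1 applies. For (2), move it to $\Re s=\frac12+\varepsilon$ and use (6.3).

For (3), move the contour to $\Re s=-13/2$. We cross simple poles at $s=\sigma\pm it$, for $\sigma\in\{\frac12,-\frac32,-\frac72,-\frac{11}2\}$. The residue of $\mathcal B$ at such a pole is $O(t^{3/4-\ell-\sigma/2})$. By Lemma 6.1, the pole contributes $x^{\pm2it}$ times a function whose image under $(x\partial_x)^j$ is
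$$\ll\Lambda\,t^{1/2-\ell+2\xi+j/2}\,(t^5/K^4)^{(1-2\sigma)/4}\langle t/T\rangle^{-A}.$$
This is acceptable, because $t^5/K^4\le(t/T)^5$.

On the new line, consider $\nu\ge0$ and factor out $x^{2it}$; the half-line $\nu<0$ is symmetric. By (6.3) and Lemma 6.1, the image of the remaining integrand under $(x\partial_x)^j$ is
$$\ll\Lambda\langle\nu\rangle^{1/2-\ell+2\xi+j/2}\Big(\frac{\langle\nu\rangle^5}{K^4}\Big)^{7/2}\langle\nu/T\rangle^{-A}\langle\nu-t\rangle^{j-4}e^{-\frac\pi2\max(0,\,t-\nu)}.$$
The factor in large parentheses is again absorbed by $\langle\nu/T\rangle^{-A}$. Since $\frac12-\ell+2\xi+\frac j2<0$ and $j-4\le-2$, integration over $\nu$ gives the claim. ∎

Write (6.4) as $\mathcal S^{\rm reg}+\mathcal S^{\rm exc}$, according to whether $t_u$ is real.

### 6.3. The tempered spectrum

We show that
$$\mathcal S^{\rm reg}\ll LK^{-1+\varepsilon}T^{3/2},\qquad\frac1K\int_K^{2K}|\mathcal S^{\rm reg}|\,dx\ll LK^{-1+\varepsilon}T^{5/4}.\tag{6.5}$$

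Split into dyadic blocks $H\le\Delta<2H$ and $Y\le\langle t_u\rangle<2Y$. Move the $z$-contour to $\xi=\varepsilon$ if $H\le qT^2$, and to $\xi=1$ otherwise. Put
$$c(u)=e^{\pi t_u/2}c_q(u),\qquad D(u)=e^{-\pi t_u/2}\sum_{H\le\Delta<2H}\frac{\tau(\Delta)\rho_u(\pm\Delta)}{\Delta^{1/2+z}}.$$
On a block, (3.5) and (3.1) give
$$\int|c|^2\,du\ll q^\varepsilon Y^{2\ell},\qquad\int|D|^2\,du\ll H^{-2\xi+\varepsilon}(Y^2+H/q).$$
By Lemma 6.2 and Cauchy's inequality, the block contributes
$$\ll(KH)^\varepsilon\,\frac LK\,Y^{1/2}\Big(\frac{qY^2}H\Big)^\xi\Big(Y^2+\frac Hq\Big)^{1/2}\langle Y/T\rangle^{-A}.\tag{6.6}$$
Summing over $Y$ and then over $H$ gives the first bound in (6.5).

For the second bound, it suffices to save a factor $Y^{1/4}$ in (6.6) on average over $x$. The terms covered by Lemma 6.2(2) already have this saving. For the others, put
$$\Omega(x)=\int x^{\pm2it_u}\Theta_\pm(t_u,x)\,c(u)D(u)\,du,\qquad\Lambda_Y=\Lambda Y^{1/2-\ell+2\xi}\langle Y/T\rangle^{-A},$$
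where the integral is over the part of the block with $t_u\ge1$.

Majorize $\mathbf 1_{[K,2K]}$ by a smooth function supported in $[K/2,3K]$. Expand $|\Omega|^2$ and integrate by parts twice in $\log x$. Lemma 6.2(3) gives
$$\frac1K\int_K^{2K}|\Omega|^2dx\ll\Lambda_Y^2\iint\frac{|c(u)D(u)c(u')D(u')|}{\langle(t_u-t_{u'})/\sqrt Y\rangle^2}\,du\,du'.$$
The numerator is at most $\frac12|c(u)D(u')|^2+\frac12|c(u')D(u)|^2$. By symmetry and (3.6), the right side is
$$\ll\Lambda_Y^2\,q^\varepsilon Y^{2\ell-1/2}\int|D|^2du.$$
This is the required saving, and (6.5) follows.

By (5.3), the bounds (6.5) give the first terms on the right of (2.2) and (2.3).

### 6.4. The exceptional spectrum

For exceptional $u$, the $\Delta$-sum in (6.4) is $\mathcal L_u(z)$, up to sign. Move the contour to $\xi=\varepsilon$. Lemma 6.2(1) gives $\mathcal S^{\rm exc}\ll LK^{-1+\varepsilon}\mathcal Y(q)$, uniformly in $x$ and $\varrho$, where
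$$\mathcal Y(q)=\int_{\mathbb R}e^{-y^2/2}\sum_{u\text{ exceptional of level }q}K^{2\beta_u}\,|c_q(u)\mathcal L_u(\varepsilon+iy)|\,dy.$$

For $\Re z=\varepsilon$ and a large integer $A$, closing the contour to the right shows that
$$L(\tfrac12+z,\pi)^4=-\frac1{2\pi i}\int_{(-\varepsilon)}L(\tfrac12+z+w,\pi)^4\frac{dw}{w(1+w)^A}.$$
Hence (4.5) and (4.2) imply
$$\sum_{q\le R}\sum_uR^{2\beta_u}|\mathcal L_u(\varepsilon+iy)|^2\ll R^{1+\varepsilon}\langle y\rangle^{C(\varepsilon)}.$$

Since $\beta_u\le1/4$ and $R\le K$, we have $K^{2\beta_u}\le(K/R)^{1/2}R^{2\beta_u}$. Cauchy's inequality and (4.1) now give
$$\sum_{q\le R}\mathcal Y(q)\ll(K/R)^{1/2}R^{1+\varepsilon}.$$

For fixed $d$ and $e$, the map $r\mapsto q=er/d$ in (5.3) is injective, and $q\le r$. So the exceptional spectrum contributes to $\sum_{r\le R}r^{-1/2}|\mathcal E_x(r)|$ an amount
$$\ll LK^{-1+\varepsilon}\sum_{d\le R}\frac{\tau(d)^2}d\sum_{q\le R}\mathcal Y(q)\ll LK^\varepsilon\Big(\frac RK\Big)^{1/2}.$$
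This proves Theorem 3, and with it Theorems 1 and 2. ∎
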